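\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the Lyapunov exponents of the parabolic Anderson model with voter catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the parabolic Anderson model with voter catalyst, particles move on $\Z^d$ with diffusion constant $\kappa$ and split at rate $\gamma$ on the sites where a voter model of density $\rho$ has opinion 1. G\"artner, den Hollander and Maillard showed that, for $d\geq5$, the annealed Lyapunov exponents $\lambda_p(\kappa)$ tend to $\rho\gamma$ as $\kappa\to\infty$. They conjectured an explicit limit for $\kappa(\lambda_p(\kappa)-\rho\gamma)$, containing a polaron term if and only if $d=5$. We prove this conjecture, and extend it to voter models of any range. It follows that the five-dimensional model is intermittent for all large $\kappa$. The main tool is a sharp Gaussian estimate for exponential moments of the voter model, obtained by refining the comparison of coalescing and annihilating random walks that R\'ath and Valesin developed for voter model percolation.
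\end{abstract}

\section{Introduction}

The \textit{parabolic Anderson model with voter catalyst} is the equation
\begin{equation}\label{eq:pam}
\partial_t u(x,t)=\kappa\Delta u(x,t)+\gamma\,\xi_t(x)\,u(x,t),\qquad u(x,0)=1,\qquad x\in\Z^d,\ t\geq0.
\end{equation}
Here $\kappa,\gamma>0$, $\Delta f(x)=\sum_{|y-x|_1=1}(f(y)-f(x))$, and $(\xi_t)_{t\geq0}$ is the voter model with range $R\in\N$. That is, $\xi_t\in\{0,1\}^{\Z^d}$, and a site $x$ takes over the state of a site $y$ at rate $q(y-x)$, where $q$ is the uniform distribution on $\{x:0<|x|_1\leq R\}$. One may picture reactant particles which jump to each neighbor at rate $\kappa$, and split in two at rate $\gamma$ while they sit on a site in state 1. Then $u(x,t)$ is the mean number of particles at $x$ at time $t$, given the voter model.

Fix $\rho\in(0,1)$. The law of $\xi_0$ is either the product Bernoulli($\rho$) measure $\pi_\rho$, or the stationary measure $\mu_\rho$ to which the process started from $\pi_\rho$ converges. Background on the voter model can be found in \cite{Li85}.

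Equation \eqref{eq:pam} was studied by G\"artner, den Hollander and Maillard \cite{GHM10}. They proved that the \textit{annealed Lyapunov exponents}
\[
\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\E[u(0,t)^p],\qquad p\in\N,
\]
exist and are the same for both initial laws. The model is called \textit{intermittent} if $\lambda_p(\kappa)$ is strictly increasing in $p$. For $d\leq4$ they found that all exponents take the largest possible value $\gamma$. For $d\geq5$ they showed that the model is intermittent when $\kappa$ is small, and that
\begin{equation}\label{eq:known}
\lim_{\kappa\to\infty}\lambda_p(\kappa)=\rho\gamma .
\end{equation}
The question of when $\lambda_p(\kappa)=\gamma$ was taken up for more general kernels by Maillard, Mountford and Sch\"opfer \cite{MMS12}.

The introduction of \cite{GHM10} contains a conjecture on the first correction to \eqref{eq:known}. The corresponding correction is known when the catalyst is a Poisson system of independent walks \cite{GH06} or a symmetric exclusion process \cite{GHM07,GHM09}. For the voter model the conjecture has, to our knowledge, remained open. It is the subject of this paper.

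We first explain which constants to expect. Let $d\geq5$, let $\int\mathrm{d}k$ denote the average over $[-\pi,\pi]^d$, and put
\[
\varphi(k)=\sum_x q(x)(1-\cos k\cdot x),\qquad \omega(k)=2\sum_{i=1}^d(1-\cos k_i),
\]
\[
D=\frac12\sum_x q(x)x_1^2,\qquad G=\int\frac{\mathrm{d}k}{\varphi(k)},\qquad J=\int\frac{\mathrm{d}k}{\varphi(k)\omega(k)},\qquad \theta=\frac{\rho(1-\rho)\gamma^2}{G}.
\]
Suppose that $\xi$ were a Gaussian field with the mean and covariance of the stationary voter model. The Feynman--Kac formula would then turn $e^{-p\rho\gamma t}\E[u(0,t)^p]$ into the partition function of $p$ random walks with an attractive pair interaction. A freely moving walk gains about $\theta J/\kappa$ per unit time by interacting with its own recent past. The walks may also stay together in a region of diameter $\ell$. Per walk and unit time, this costs an amount of order $\kappa\ell^{-2}$ and gains an amount of order $p\theta\ell^{4-d}$. For large $\kappa$ it pays only if $d=5$, and then the best $\ell$ is of order $\kappa$. Optimizing the profile of the walks leads to the polaron constant
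\begin{equation}\label{eq:polaron}
\mathcal P=\sup_{f\in H^1(\R^5),\ \|f\|_2=1}\big[\mathcal C(f)-\|\nabla f\|_2^2\big],\qquad
\mathcal C(f)=\iint\frac{f(x)^2f(y)^2}{16\pi^2|x-y|}\dd x\dd y .
\end{equation}
Scaling and Hardy's inequality show that $0<\mathcal P<\infty$. Our main result confirms this picture.

\begin{theorem}\label{thm:main}
For all $d\geq5$, $R,p\in\N$, $\gamma>0$ and $\rho\in(0,1)$,
\begin{equation}\label{eq:main}
\lim_{\kappa\to\infty}\kappa\,\big(\lambda_p(\kappa)-\rho\gamma\big)=\theta J+\one_{\{d=5\}}\Big(\frac{p\theta}{D^2}\Big)^2\mathcal P .
\end{equation}
\end{theorem}

If $R=1$, then $D=1/(2d)$ and $\omega=2d\varphi$. With $G^*=\int\varphi^{-2}\dd k$, formula \eqref{eq:main} then reads
\[
\lim_{\kappa\to\infty}2d\kappa\,\big(\lambda_p(\kappa)-\rho\gamma\big)
=\frac{\rho(1-\rho)\gamma^2}{G}\,G^*+\one_{\{d=5\}}(2d)^5\Big[\frac{\rho(1-\rho)\gamma^2}{G}\,p\Big]^2\mathcal P,
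\]
which is the conjecture of \cite{GHM10}.

\begin{corollary}\label{cor:int}
If $d=5$, there exists $\kappa_0=\kappa_0(R,\gamma,\rho)$ such that the model is intermittent for all $\kappa\geq\kappa_0$.
\end{corollary}

Indeed, \eqref{eq:main} gives $\lambda_2>\lambda_1$ for large $\kappa$. By the Cauchy--Schwarz inequality, $(p+1)\lambda_{p+1}\geq2p\lambda_p-(p-1)\lambda_{p-1}$, so the strict inequality propagates to all $p$. For $d\geq6$ the theorem shows that $\lambda_p-\lambda_1=o(1/\kappa)$; it does not decide whether this difference eventually vanishes.

The difficulty lies in justifying the Gaussian approximation. The voter model is not reversible, so spectral methods do not apply to it. A central limit theorem is not enough either, since $t$ tends to infinity before $\kappa$ does. By duality, what is needed is an exponential moment of the number of coalescences in a large system of coalescing random walks, with the exact constant in the exponent.

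R\'ath and Valesin met such an exponential moment in their work on voter model percolation \cite{RV17a,RV17b}. Their idea is to follow the coalescing particles of odd mass. These annihilate in disjoint pairs, and annihilations of disjoint pairs are negatively correlated. We add two things. First, disjointness survives averaging over a Poisson set of starting points, and gives a sub-Gaussian bound. Second, their bound charges two coalescences to each annihilation, and we remove this loss by also letting particles annihilate in triples. Together with a matching lower bound, this yields Proposition \ref{prop:gauss}. What remains is a polaron problem in the spirit of Donsker and Varadhan \cite{DV83}, which we solve in Section \ref{s:proof}.

\section{Notation and preliminary results}

\subsection{Notation for random walks}

Throughout, $d\geq5$, and $|\cdot|$ is the Euclidean norm or the cardinality of a set. Constants $c,C$ may change from line to line and may depend on $d,R,p,\gamma,\rho$. They never depend on $\kappa$ or $t$.

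On $[-\pi,\pi]^d$, both $\varphi(k)$ and $\omega(k)$ lie between $c|k|^2$ and $C|k|^2$, and $\varphi(k)=D|k|^2+O(|k|^4)$. Let $q_s(x)$ be the transition function of the walk with jump rate 1 and step distribution $q$, and set
\begin{equation}\label{eq:g}
g_s(x)=\int_s^\infty q_r(x)\dd r=\int\frac{e^{-s\varphi(k)}}{\varphi(k)}\cos(k\cdot x)\dd k .
\end{equation}
Then $g_0(0)=G$, $g_0(x)\to0$ as $|x|\to\infty$, and
\begin{equation}\label{eq:gbound}
0\leq g_s(x)\leq g_s(0)\leq C(1+s)^{1-d/2}.
\end{equation}
In particular, $s\mapsto g_s(0)$ is integrable.

\subsection{Coalescing random walks with Poisson starting points}

Fix $t>0$. We use reversed time: for a \textit{point} $\bx=(x,s)\in\Z^d\times[0,t]$ we write $\xi(\bx)=\xi_{t-s}(x)$. Define the \textit{horizon} $t_*$ to be $t$ if $\xi_0$ has law $\pi_\rho$, and $\infty$ if $\xi_0$ has law $\mu_\rho$.

Given finitely many points, let a walker be born at each of them, that is, at site $x$ at time $s$. The walkers jump according to $q$ at rate 1, independently of each other, and merge when they meet. A walker born on an occupied site merges at once. Only meetings up to the horizon are counted. Two points are in the same \textit{class} if their walkers merge. Duality states that
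\begin{equation}\label{eq:duality}
\E[\xi(\bx_1)\cdots\xi(\bx_n)]=\E\big[\rho^{\#\text{classes of }\bx_1,\dots,\bx_n}\big].
\end{equation}
We recall that the system can be built from independent walks $W^{\bx}$, one started at each point, by letting each merged particle continue along one of the two paths that met.

Let $h(\bx_1,\dots,\bx_m)$ be the probability that $\bx_1,\dots,\bx_m$ form a single class. For $\bx=(x,s)$ and $\by=(y,r)$ in $\Z^d\times[0,\infty)$, the probability that $W^\bx$ and $W^\by$ ever meet, regardless of the horizon, is
\[
h_\infty(\bx,\by)=g_{|s-r|}(x-y)/G .
\]
If $s,r\leq t$, they meet after time $t$ with probability $g_{2t-s-r}(x-y)/G$. Hence
\begin{equation}\label{eq:horizon}
0\leq h_\infty(\bx,\by)-h(\bx,\by)\leq g_{2t-s-r}(0)/G .
\end{equation}

A \textit{weight} is a finite positive measure $w$ on $\Z^d\times[0,t]$ whose time marginal has no atoms. We define
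\begin{gather*}
\Lambda(w)=\log\E\exp\int(\xi-\rho)\dd w,\qquad
\sigma^2(w)=\rho(1-\rho)\iint h(\bx,\by)\,w(\mathrm{d}\bx)\,w(\mathrm{d}\by),\\
\Phi(w)=\sup_{\bx\in\Z^d\times[0,\infty)}\int h_\infty(\bx,\by)\,w(\mathrm{d}\by).
\end{gather*}
By \eqref{eq:duality}, $\sigma^2(w)$ is the variance of $\int\xi\dd w$. By Jensen's inequality, $\Lambda(w)\geq0$.

Let $\Pi$ be a Poisson process with intensity $\nu=\rho w$, and start coalescing walkers from its points. Let $N$ be the number of mergers, so that there are $|\Pi|-N$ classes. Expanding $\exp\int\xi\dd w$ as a power series and applying \eqref{eq:duality} to each term gives
\begin{equation}\label{eq:poisson}
\Lambda(w)=\log\E[\rho^{-N}].
\end{equation}
This representation is also the starting point of \cite{GHM10}; see \cite{BCG88} for occupation times. We will use the Mecke formula \cite[Theorem 4.4]{LP17}: for measurable $F\geq0$,
\[
\E\sum_{\substack{\bx_1,\dots,\bx_n\in\Pi\\ \text{distinct}}}F(\bx_1,\dots,\bx_n,\Pi)
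=\int\E\,F(\bx_1,\dots,\bx_n,\Pi\cup\{\bx_1,\dots,\bx_n\})\dd\nu^{\otimes n}.
\]

\subsection{Annihilation in pairs and in triples}

For $m\in\{2,3\}$, let $\mathcal E_m=\frac1{m!}\int h(\bx_1,\dots,\bx_m)\dd\nu^{\otimes m}$. Note that
\begin{equation}\label{eq:E2}
(\rho^{-1}-1)\,\mathcal E_2=\sigma^2(w)/2 .
\end{equation}
Almost surely, mergers occur one at a time and involve two particles each.

\begin{definition}\label{def:lists}
Fix $m\in\{2,3\}$. Each particle carries a list of points, which at birth contains only its starting point. When two particles merge, their lists are joined. If the joint list has at least $m$ entries, its $m$ oldest entries are recorded as a group, and the whole list is emptied. Let $\mathcal A_m$ be the total number of recorded groups.
\end{definition}

For $m=2$, the particles with a non-empty list are those that contain an odd number of walkers. They form the annihilating system of \cite[Section 2.3]{RV17b}.

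\begin{lemma}\label{lem:count}
We have $N\leq2\mathcal A_2$ and $N\leq\mathcal A_2+2\mathcal A_3$.
\end{lemma}

\begin{proof}
A class of $n$ points contributes $n-1$ to $N$ and $\lfloor n/2\rfloor$ to $\mathcal A_2$. This gives the first inequality. Suppose that the class contributes $j$ to $\mathcal A_3$. Between mergers a list has at most two entries, so each recording removes at most four points, and at most two are left at the end. Thus $n\leq4j+2$, and $n-1-\lfloor n/2\rfloor=\lceil n/2\rceil-1\leq2j$.
\end{proof}

The next lemma extends the negative correlation bound of \cite[Section 5]{RV17a}. Related inequalities for coalescing walks appear in \cite{BK00}.

\begin{lemma}\label{lem:annih}
For $m\in\{2,3\}$ and $z\geq1$,
\[
\E\big[z^{\mathcal A_m}\big]\leq\exp\{(z-1)\,\mathcal E_m\}.
\]
\end{lemma}

\begin{proof}
Condition on $\Pi$, and let $S_1,\dots,S_n$ be disjoint subsets of $\Pi$ with $m$ elements each. We claim that
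\begin{equation}\label{eq:negcor}
\P[\,S_1,\dots,S_n\text{ are all recorded}\mid\Pi\,]\leq\prod_{i=1}^n h(S_i).
\end{equation}
Let $\tau_i$ be the time at which the walkers from $S_i$ have all merged. If $S_i$ is recorded, this happens at time $\tau_i$, and no point of $S_i$ is removed from a list earlier.

Call a meeting between a walker from $S_i$ and a walker from $S_j$, $i\neq j$, \textit{forbidden} if it occurs no later than $\tau_i\wedge\tau_j$. If all the sets are recorded, there is no forbidden meeting. Indeed, such a meeting would put a point of $S_i$ and a point of $S_j$ on the same list. They would be removed at the same moment, and only one group is recorded at that moment.

Now watch only the walkers from $S_1,\dots,S_n$, and delete those from $S_i$ at time $\tau_i$. Up to the first forbidden meeting, this process has the same law as $n$ independent coalescing systems with the same deletion rule. So the probability that every family merges completely, with no forbidden meeting, is at most $\prod_ih(S_i)$. This proves \eqref{eq:negcor}.

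Recorded groups are disjoint. Summing \eqref{eq:negcor} over unordered collections $\{S_1,\dots,S_n\}$ and using the Mecke formula, we get $\E\binom{\mathcal A_m}{n}\leq\mathcal E_m^n/n!$. Multiply by $(z-1)^n$ and sum over $n$.
\end{proof}

With $N\leq2\mathcal A_2$ and \eqref{eq:poisson}, Lemma \ref{lem:annih} already gives the sub-Gaussian bound $\Lambda(w)\leq(1+\rho^{-1})\,\sigma^2(w)/2$ for every weight. To remove the factor $1+\rho^{-1}$, we need triples to be rare. Define
\[
H_\bx=\int\P\big[\,W^\by\text{ meets }W^\bx\text{ by time }t_*\;\big|\;W^\bx\,\big]\,\nu(\mathrm{d}\by),
\]
so that $\int\E[H_\bx]\,\nu(\mathrm{d}\bx)=2\mathcal E_2$.

\begin{lemma}\label{lem:triples}
If $\Phi(w)\leq\eta$, then
\[
\int\E[H_\bx^2]\,\nu(\mathrm{d}\bx)\leq4\eta\,\mathcal E_2\qquad\text{and}\qquad\mathcal E_3\leq2\eta\,\mathcal E_2 .
\]
\end{lemma}

\begin{proof}
Let $\tau_\by$ be the first meeting time of $W^\by$ and $W^\bx$, with $\tau_\by=\infty$ if they do not meet by the horizon. By independence and symmetry,
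\[
\E[H_\bx^2]\leq2\iint\P[\,\tau_\by\leq\tau_{\by'}<\infty\,]\,\nu(\mathrm{d}\by)\,\nu(\mathrm{d}\by').
\]
Condition on $W^\bx$ and $W^\by$ up to time $\tau_\by<\infty$. The rest of $W^\bx$ is a walk started from $\bx'=(W^\bx_{\tau_\by},\tau_\by)$, independent of $W^{\by'}$. It meets $W^{\by'}$ with probability at most $h_\infty(\bx',\by')$, and the integral of this against $\nu(\mathrm{d}\by')$ is at most $\eta$. Hence $\E[H_\bx^2]\leq2\eta\,\E[H_\bx]$, which gives the first bound.

If three walkers form a single class, then the path that is kept at the first merger meets both of the other independent paths. Therefore $\mathcal E_3\leq\frac{3}{3!}\int\E[H_\bx^2]\,\nu(\mathrm{d}\bx)$.
\end{proof}

\subsection{A Gaussian estimate for exponential moments}

In the following statement, neither $\sigma^2(w)$ nor the total mass of $w$ has to be small.

\begin{proposition}\label{prop:gauss}
For every $\varepsilon>0$ there exists $\eta=\eta(\varepsilon,\rho)>0$ such that, for all $t$ and all weights $w$ with $\Phi(w)\leq\eta$,
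\[
(1-\varepsilon)\,\frac{\sigma^2(w)}2\leq\Lambda(w)\leq(1+\varepsilon)\,\frac{\sigma^2(w)}2 .
\]
\end{proposition}

\begin{proof}
Let $\alpha,\alpha'>1$ be conjugate exponents. By \eqref{eq:poisson}, H\"older's inequality and Lemmas \ref{lem:count}--\ref{lem:triples},
\[
\Lambda(w)\leq\Big(\frac{\rho^{-\alpha}-1}{\alpha}+2\eta\,\frac{\rho^{-2\alpha'}-1}{\alpha'}\Big)\mathcal E_2 .
\]
In view of \eqref{eq:E2}, the upper bound follows by taking first $\alpha$ close to 1 and then $\eta$ small.

For the lower bound, let $\ell(z)=\log\E[z^N]$ for $z\geq1$, and let $\E_z[\,\cdot\,]=\E[\,\cdot\,z^N]/\E[z^N]$. Thus $\E_z[N]=z\ell'(z)$. We realize the walker of an additional point $\bx$ by letting it follow an independent walk $W^\bx$ until it meets one of the trajectories started from $\Pi$. Let $I_\bx$ be the indicator that this happens by the horizon. Adding $\bx$ to $\Pi$ increases $N$ by $I_\bx$.

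At most $2N$ points of $\Pi$ belong to classes with more than one element. The Mecke formula therefore gives $\int\E[z^{N+1}I_\bx]\,\nu(\mathrm{d}\bx)\leq2\,\E[Nz^N]$, that is,
\begin{equation}\label{eq:mecke1}
\int\E_z[I_\bx]\,\nu(\mathrm{d}\bx)\leq2\ell'(z).
\end{equation}

On the other hand, $N$ is at least the number of classes with exactly two elements. Let $I_{\bx\by}$ be the indicator that $W^\bx$ and $W^\by$ meet by the horizon. If $I_{\bx\by}=1$ and $I_\bx=I_\by=0$, then the two additional points $\bx,\by$ form such a class, and adding them increases $N$ by one. By the Mecke formula again,
\[
\ell'(z)\geq\frac12\iint\E_z\big[I_{\bx\by}(1-I_\bx-I_\by)\big]\,\nu(\mathrm{d}\bx)\,\nu(\mathrm{d}\by)
=\mathcal E_2-\int\E_z[H_\bx I_\bx]\,\nu(\mathrm{d}\bx).
\]
We have $H_\bx I_\bx\leq\sqrt\eta\,I_\bx+H_\bx^2/(4\sqrt\eta)$, and $H_\bx$ is independent of $N$. So \eqref{eq:mecke1} and Lemma \ref{lem:triples} yield
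\[
\ell'(z)\geq\mathcal E_2-2\sqrt\eta\,\ell'(z)-\sqrt\eta\,\mathcal E_2 .
\]
It follows that $\ell'(z)\geq(1-3\sqrt\eta)\,\mathcal E_2$. Integrating over $1\leq z\leq\rho^{-1}$ and using \eqref{eq:poisson} and \eqref{eq:E2} completes the proof.
\end{proof}

\subsection{Reduction to self-attracting walks}

Let $X_1,\dots,X_p$ be independent random walks with generator $\kappa\Delta$, started at the origin, and let $\mathbf E$ denote expectation with respect to them. Define
\begin{equation}\label{eq:Q}
Q_t=\frac12\sum_{j,l=1}^p\int_0^t\!\!\int_0^t g_{|s-r|}\big(X_j(s)-X_l(r)\big)\dd r\dd s .
\end{equation}

\begin{lemma}\label{lem:reduction}
For every $\varepsilon\in(0,1)$ there exists $C_\varepsilon$ such that, for all $\kappa,t\geq1$,
\begin{align*}
\log\E[u(0,t)^p]-p\rho\gamma t&\leq\log\mathbf E\big[e^{(1+\varepsilon)^2\theta Q_t}\big]+C_\varepsilon t\kappa^{-d/2},\\
\log\E[u(0,t)^p]-p\rho\gamma t&\geq\log\mathbf E\big[e^{(1-\varepsilon)^2\theta Q_t}\big]-C_\varepsilon t\kappa^{-d/2}-C_\varepsilon\sqrt t .
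\end{align*}
\end{lemma}

\begin{proof}
Let $w$ be the random weight given by $\int F\dd w=\gamma\sum_j\int_0^tF(X_j(s),s)\dd s$. The Feynman--Kac formula for \eqref{eq:pam} states that
\begin{equation}\label{eq:FK}
\E[u(0,t)^p]=e^{p\rho\gamma t}\,\mathbf E\big[e^{\Lambda(w)}\big].
\end{equation}
By \eqref{eq:gbound} and \eqref{eq:horizon}, for all trajectories,
\begin{equation}\label{eq:varQ}
\Phi(w)\leq C,\qquad 0\leq\theta Q_t-\sigma^2(w)/2\leq C\sqrt t .
\end{equation}
To make $\Phi$ small, we discard the time intervals in which a walk moves too slowly.

Fix $\delta>0$. For $1\leq j\leq p$ and integers $0\leq n<t$, call $(j,n)$ \textit{bad} if
\[
\sup_{x\in\Z^d}\int_n^{n+1}g_0(X_j(s)-x)\dd s>\delta .
\]
These events are independent, since they depend on disjoint increments. To bound their probability, choose $L$ such that $g_0(x)\leq\delta/2$ for $|x|>L$, and put $v=\delta/(2G)$. In a bad interval the walk spends time at least $v$ in some ball of radius $L$. Then the pairs of times $s,r$ in the interval with $|s-r|\geq v/4$ and $|X_j(s)-X_j(r)|\leq2L$ have measure at least $v^2/2$. The transition probabilities of $X_j$ over time $s$ are at most $C(\kappa s)^{-d/2}$. By Markov's inequality, $(j,n)$ is thus bad with probability at most $C_\delta\kappa^{-d/2}$. The number $\mathcal B$ of bad pairs therefore satisfies
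\begin{equation}\label{eq:bad}
\log\mathbf E\big[e^{K\mathcal B}\big]\leq C_{\delta,K}\,t\kappa^{-d/2},\qquad K>0.
\end{equation}

Let $w'$ be obtained from $w$ by omitting, for each bad $(j,n)$, the contribution of $X_j$ during $[n,n+1)$. For $n_0\in\N$, separating time differences below and above $n_0$ gives
\[
\Phi(w')\leq\frac{p\gamma}G\Big((2n_0+2)\,\delta+2\int_{n_0}^\infty g_s(0)\dd s\Big).
\]
Choose $n_0$ and then $\delta$ so that the right-hand side is at most the constant $\eta(\varepsilon,\rho)$ of Proposition \ref{prop:gauss}. Since $w-w'$ has mass at most $\gamma\mathcal B$,
\[
|\Lambda(w)-\Lambda(w')|\leq\gamma\mathcal B,\qquad 0\leq\sigma^2(w)-\sigma^2(w')\leq2\Phi(w)\,\gamma\mathcal B .
\]
Proposition \ref{prop:gauss} for $w'$, together with \eqref{eq:varQ}, now shows that
\[
(1-\varepsilon)\theta Q_t-C\mathcal B-C\sqrt t\leq\Lambda(w)\leq(1+\varepsilon)\theta Q_t+C\mathcal B .
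\]
The variables $Q_t$, $\mathcal B$ and $\Lambda(w)$ are non-negative. Hence H\"older's inequality gives, for some $K=K(\varepsilon)$,
\[
\mathbf E\big[e^{\Lambda(w)}\big]\leq\mathbf E\big[e^{(1+\varepsilon)^2\theta Q_t}\big]\,\mathbf E\big[e^{K\mathcal B}\big],\qquad
\mathbf E\big[e^{(1-\varepsilon)^2\theta Q_t}\big]\leq e^{C\sqrt t}\,\mathbf E\big[e^{\Lambda(w)}\big]\,\mathbf E\big[e^{K\mathcal B}\big].
\]
We conclude by \eqref{eq:FK} and \eqref{eq:bad}.
\end{proof}

\subsection{A bound for Brownian occupation measures}

Replacing $f(x)$ by $\beta^{5/2}f(\beta x)$ in \eqref{eq:polaron} shows that
\begin{equation}\label{eq:scaling}
\sup_{\|f\|_2=1}\big[\beta\,\mathcal C(f)-\|\nabla f\|_2^2\big]=\beta^2\mathcal P,\qquad\beta>0.
\end{equation}
The Fourier transform of $1/(16\pi^2|x|)$ on $\R^5$ is $|v|^{-4}$. For fixed $b>0$, define a Hilbert norm on finite signed measures on $\R^5$ by
\[
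\|\mu\|_b^2=\frac1{(2\pi)^5}\int_{\R^5}\frac{e^{-bD|v|^2}}{|v|^4}\,|\widehat\mu(v)|^2\dd v=\iint K_b(x-y)\,\mu(\mathrm{d}x)\,\mu(\mathrm{d}y).
\]
The kernel $K_b$ is non-negative, bounded and uniformly continuous, and $\|f^2\|_b^2\leq\mathcal C(f)$.

Let $B$ be a Brownian motion in $\R^5$ whose generator is the Laplacian, started at the origin, and let $L_T=\frac1T\int_0^T\delta_{B_s}\dd s$. The next estimate is of a type that goes back to \cite{DV83}. We include a short proof based on Maurey's sampling argument \cite{Pi81}.

\begin{lemma}\label{lem:BM}
For all $b,\beta>0$,
\[
\limsup_{T\to\infty}\frac1T\log\E\exp\big\{\beta T\|L_T\|_b^2\big\}\leq\beta^2\mathcal P .
\]
\end{lemma}

\begin{proof}
We have $\|L_T\|_b^2\leq K_b(0)$, and $B$ leaves the ball of radius $T^2$ before time $T$ with probability at most $Ce^{-cT^3}$. So we may restrict to paths that stay in this ball.

Fix $\delta>0$ and an integer $n\geq K_b(0)/\delta^2$. If $x_1,\dots,x_n$ are sampled independently from a probability measure $\mu$, the mean of $\|\mu-\frac1n\sum_i\delta_{x_i}\|_b^2$ is at most $K_b(0)/n\leq\delta^2$. Round the points to a fine grid that depends only on $b$ and $\delta$. We obtain a deterministic set $\Sigma_T$ of $O(T^{10n})$ probability measures, such that every probability measure on the ball is within distance $2\delta$ of $\Sigma_T$. Thus
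\[
\|L_T\|_b^2\leq4\delta^2+\max_{\mu\in\Sigma_T}\big(2\langle L_T,\mu\rangle_b-\|\mu\|_b^2\big).
\]

For $\mu\in\Sigma_T$ let $U=2\beta K_b*\mu$, and let $\lambda(U)=\sup_{\|f\|_2=1}[\int Uf^2-\|\nabla f\|_2^2]\geq0$. Bound $U$ by $2\beta K_b(0)$ during the first unit of time, and then use the $L^2$ norm of the Feynman--Kac semigroup. This gives
\[
\E\Big[e^{\int_0^TU(B_s)\dd s}\,;\,|B_T|\leq T^2\Big]\leq C_{b,\beta}\,T^5e^{T\lambda(U)}.
\]
Since $2\langle f^2,\mu\rangle_b-\|\mu\|_b^2\leq\|f^2\|_b^2\leq\mathcal C(f)$, equation \eqref{eq:scaling} implies $\lambda(U)-\beta\|\mu\|_b^2\leq\beta^2\mathcal P$. Summing over $\Sigma_T$, we see that the upper limit is at most $\beta^2\mathcal P+4\beta\delta^2$. Finally, let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

For a family $Z=(Z_t)$ of functionals of $X_1,\dots,X_p$, which may depend on $\kappa$, write
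\[
\overline\Gamma(Z)=\limsup_{\kappa\to\infty}\,\limsup_{t\to\infty}\frac\kappa{pt}\log\mathbf E\big[e^{Z_t}\big],
\]
and define $\underline\Gamma(Z)$ in the same way with lower limits. Let
\[
F(\beta)=\beta J+\one_{\{d=5\}}(p\beta/D^2)^2\,\mathcal P .
\]
The function $F$ is continuous and $\kappa^{-d/2}=o(1/\kappa)$. By Lemma \ref{lem:reduction}, Theorem \ref{thm:main} therefore follows once we show that
\begin{equation}\label{eq:goal}
\underline\Gamma(\beta Q)\geq F(\beta)\qquad\text{and}\qquad\overline\Gamma(\beta Q)\leq F(\beta)\qquad\text{for all }\beta>0 .
\end{equation}

\subsection{The lower bound}

Fix a smooth, compactly supported $f\geq0$ on $\R^d$ with $\|f\|_2=1$. For large $\kappa$, let $f_\kappa$ be the function on $\Z^d$ that is proportional to $f(x/\kappa)$ and satisfies $\sum_xf_\kappa(x)^2=1$. The law of $X_j(1)$ dominates a positive multiple of $f_\kappa^2$, and the integrand in \eqref{eq:Q} is non-negative. After discarding the first unit of time, we may thus assume that the walks start independently from $f_\kappa^2$.

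Under a new law $\mathbf Q$, let the walks be independent, start from $f_\kappa^2$, and jump from $x$ to a neighbor $y$ at rate $\kappa f_\kappa(y)/f_\kappa(x)$. They are then stationary and reversible. On $[0,t]$, each of them has density
\[
\frac{f_\kappa(X(t))}{f_\kappa(X(0))}\exp\Big\{-\kappa\int_0^t\frac{\Delta f_\kappa}{f_\kappa}(X(s))\dd s\Big\}
\]
with respect to the original law, on paths that stay in the support of $f_\kappa$. Its relative entropy is
\[
t\kappa\,\langle f_\kappa,-\Delta f_\kappa\rangle=\frac t\kappa\big(\|\nabla f\|_2^2+o(1)\big),\qquad\kappa\to\infty .
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\underline\Gamma(\beta Q)\geq\beta\,\liminf_{\kappa\to\infty}\lim_{t\to\infty}\frac{\kappa\,\mathbf Q[Q_t]}{pt}-\|\nabla f\|_2^2 .
\end{equation}
Stationarity and \eqref{eq:g} give
\begin{equation}\label{eq:meanQ}
\lim_{t\to\infty}\frac{\mathbf Q[Q_t]}t=\sum_{j,l}\int_0^\infty\!\!\int\frac{e^{-s\varphi(k)}}{\varphi(k)}\,c_{jl}(s,k)\dd k\dd s,
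\end{equation}
where $c_{jl}(s,k)=\mathbf Q\big[\cos\big(k\cdot(X_j(s)-X_l(0))\big)\big]$.

Let $m(k)=\sum_xf_\kappa(x)^2e^{ik\cdot x}$. For $j\neq l$ we have $c_{jl}=|m|^2$. By reversibility, $c_{jj}(\cdot,k)$ is the Laplace transform of the spectral measure of the function $x\mapsto e^{ik\cdot x}$. This is a probability measure on $[0,\infty)$ with mass at least $|m(k)|^2$ at zero. Its mean is the Dirichlet form
\[
\kappa\sum_{|e|_1=1}(1-\cos k\cdot e)\sum_xf_\kappa(x)f_\kappa(x+e)\leq\kappa\,\omega(k).
\]
Hence $c_{jj}\geq|m|^2$, and $c_{jj}\geq e^{-s\kappa\omega}$ by Jensen's inequality.

In \eqref{eq:meanQ}, use $c_{jl}\geq\one_{\{j=l\}}e^{-s\kappa\omega}$ for $s\leq1$, and $c_{jl}\geq|m|^2$ for $s>1$. We obtain
\[
\lim_{t\to\infty}\frac{\kappa\,\mathbf Q[Q_t]}{pt}\geq\int\frac{\kappa\,(1-e^{-\varphi-\kappa\omega})}{\varphi\,(\varphi+\kappa\omega)}\dd k+p\kappa\int\frac{e^{-\varphi}|m|^2}{\varphi^2}\dd k .
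\]
The first term tends to $J$ by dominated convergence, and the second is non-negative. If $d=5$, substitute $k=v/\kappa$ in the second term. Since $m(v/\kappa)\to\widehat{f^2}(v)$ and $\kappa^2\varphi(v/\kappa)\to D|v|^2$, Fatou's lemma shows that its lower limit is at least $pD^{-2}\mathcal C(f)$. By \eqref{eq:jensen},
\[
\underline\Gamma(\beta Q)\geq\beta J+\one_{\{d=5\}}\frac{p\beta}{D^2}\,\mathcal C(f)-\|\nabla f\|_2^2 .
\]

For $d\geq6$, let $\|\nabla f\|_2\to0$. For $d=5$, take the supremum over $f$ and use \eqref{eq:scaling}. Our test functions suffice for this, as one sees by replacing $f\in H^1$ by $|f|$ and approximating in $H^1$. This proves the first half of \eqref{eq:goal}.

\subsection{The upper bound}

We separate the two mechanisms described in the Introduction. Given $b>0$, let $a=b\kappa^2$. Write $Q_t=Q'_t+Q''_t$, where $Q'_t$ and $Q''_t$ are defined as in \eqref{eq:Q}, with $g_s$ replaced by $g_s-g_{s+a}$ and by $g_{s+a}$, respectively. Both kernels are non-negative.

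\begin{lemma}\label{lem:short}
For all $\beta>0$ and $\varepsilon\in(0,1)$ there exists $b>0$ such that $\overline\Gamma((1-\varepsilon)\beta Q')\leq\beta J$.
\end{lemma}

\begin{lemma}\label{lem:long}
For all $\beta,b>0$ we have $\overline\Gamma(\beta Q'')\leq\one_{\{d=5\}}(p\beta/D^2)^2\,\mathcal P$.
\end{lemma}

These lemmas imply the second half of \eqref{eq:goal}. Indeed, choose $b$ by applying Lemma \ref{lem:short} with $\beta/(\varepsilon(1-\varepsilon))$ in place of $\beta$. By H\"older's inequality,
\[
\overline\Gamma(\beta Q)\leq\varepsilon\,\overline\Gamma\Big(\frac\beta\varepsilon\,Q'\Big)+(1-\varepsilon)\,\overline\Gamma\Big(\frac\beta{1-\varepsilon}\,Q''\Big)\leq\frac{F(\beta)}{1-\varepsilon},
\]
and $\varepsilon$ is arbitrary. It remains to prove the lemmas. In both proofs we write
\[
S_s(k)=\sum_{j=1}^pe^{ik\cdot X_j(s)} .
\]
The first proof is a martingale form of the commutator estimate of Lieb and Yamazaki \cite{LY58}; see \cite{BT17} for a related use of martingales.

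\begin{proof}[Proof of Lemma \ref{lem:short}]
Let $\chi=1-e^{-a\varphi}$. Since $\chi(k)\leq C\min(1,a|k|^2)$ and $d\geq5$,
\begin{equation}\label{eq:chi}
\int\chi(k)\,|k|^{-6}\dd k\leq C\int_0^\infty\min(1,ar^2)\,r^{-2}\dd r\leq C\sqrt b\,\kappa .
\end{equation}
Put $A_s(k)=\int_0^se^{-(s-r)\varphi(k)}\,\overline{S_r(k)}\dd r$, so that $|A_s|\leq p/\varphi$ and $\partial_sA_s=\overline{S_s}-\varphi A_s$. By \eqref{eq:g},
\[
Q'_t=\int_0^t\!\!\int\frac\chi\varphi\,\Re(S_sA_s)\dd k\dd s .
\]
As $\Re(S_sA_s)=\varphi|A_s|^2+\frac12\partial_s|A_s|^2$ and $A_0=0$, this gives
\begin{equation}\label{eq:self}
\int_0^t\!\!\int\chi\,|A_s|^2\dd k\dd s\leq Q'_t .
\end{equation}

Now define
\[
\psi=\frac\chi{\varphi\,(\varphi+\kappa\omega)},\qquad U_s=\int\psi\,\Re(S_sA_s)\dd k,\qquad V(x)=\int\psi(k)\cos(k\cdot x)\dd k .
\]
We have $\psi\leq C\kappa^{-1}\chi|k|^{-4}$, so $|U_s|\leq C\sqrt b$ by \eqref{eq:chi}. The process $S_sA_s$ has drift $|S_s|^2-(\varphi+\kappa\omega)S_sA_s$. Therefore
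\begin{equation}\label{eq:mart}
M_t=U_t+Q'_t-\int_0^t\sum_{j,l}V\big(X_j(s)-X_l(s)\big)\dd s
\end{equation}
is a martingale, namely the compensated sum of the jumps of $U$.

These jumps are at most $C\sqrt b$ in absolute value. Moreover, a step of one walk changes $S_s(k)$ by at most $|k|$. By the Cauchy--Schwarz inequality and \eqref{eq:chi}, the square of a jump at time $s$ is thus at most
\[
\int\frac{\psi^2|k|^2}\chi\dd k\cdot\int\chi\,|A_s|^2\dd k\leq\frac{C\sqrt b}\kappa\int\chi\,|A_s|^2\dd k .
\]
The total jump rate is $2dp\kappa$. By \eqref{eq:self}, the predictable quadratic variation satisfies $\langle M\rangle_t\leq C\sqrt b\,Q'_t$. The constants so far do not depend on $b$. We can therefore fix $b$ so small that the jumps of $2\beta M$ are bounded by 1 and
\begin{equation}\label{eq:qv}
2\beta\langle M\rangle_t\leq\varepsilon\,Q'_t .
\end{equation}
Since $e^x-1-x\leq x^2$ for $|x|\leq1$, the process $\exp\{2\beta M_t-4\beta^2\langle M\rangle_t\}$ is then a supermartingale.

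Next we bound the last term of \eqref{eq:mart}. We have $\kappa\psi\leq1/(\varphi\omega)$, so $|V|\leq J/\kappa$. Also, $\kappa\psi\to1/(\varphi\omega)$ in $L^1$ as $\kappa\to\infty$. Given $\delta>0$, the Riemann--Lebesgue lemma thus provides $L$ such that $V(x)\leq\delta/\kappa$ for all $|x|>L$ and all large $\kappa$. Let
\[
Y=\sum_{j\neq l}\int_0^\infty\one_{\{|X_j(s)-X_l(s)|\leq L\}}\dd s .
\]
The law of $\kappa Y$ does not depend on $\kappa$, and by transience it has an exponential tail. Hence $\mathbf E[e^{2\beta JY/\kappa}]<\infty$ for large $\kappa$.

By \eqref{eq:mart} and \eqref{eq:qv},
\[
(1-\varepsilon)\beta Q'_t\leq\big(\beta M_t-2\beta^2\langle M\rangle_t\big)+\frac{\beta JY}\kappa+\frac{\beta t\,(pJ+p^2\delta)}\kappa+C\beta\sqrt b .
\]
By the Cauchy--Schwarz inequality, the exponential of the sum of the first two terms has expectation bounded in $t$. So $\overline\Gamma((1-\varepsilon)\beta Q')\leq\beta(J+p\delta)$, and we let $\delta\to0$.
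\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
If $d\geq6$, then \eqref{eq:gbound} gives $Q''_t\leq Ct/a=Ct/(b\kappa^2)$, which proves the claim. Let $d=5$. By \eqref{eq:g},
\begin{equation}\label{eq:Qlong}
Q''_t=\int\frac{e^{-a\varphi}}{2\varphi}\int_0^t\!\!\int_0^te^{-|s-r|\varphi}\,S_s\overline{S_r}\dd r\dd s\dd k .
\end{equation}
Fix $T>0$, let $\tau=\kappa T$, and take $\kappa$ so large that $\tau\leq a/2$. Since $Q''_t$ increases with $t$, it is enough to consider $t=n\tau$ with $n\in\N$. For $0\leq m<n$, let $\mathcal I_m=[m\tau,(m+1)\tau)$ and $S^{(m)}=\int_{\mathcal I_m}S_s\dd s$. For $s\in\mathcal I_m$ and $r\in\mathcal I_{m'}$,
\[
\big|e^{-|s-r|\varphi}-e^{-|m-m'|\tau\varphi}\big|\leq\tau\varphi\,e^{\tau\varphi}\,e^{-|s-r|\varphi}.
\]
Moreover, $\sum_{m'}e^{-|m-m'|\tau\varphi}\leq1+2/(\tau\varphi)$ and $|S^{(m)}|\leq p\tau$. The double time integral in \eqref{eq:Qlong} is therefore at most
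\[
\sum_{m,m'}e^{-|m-m'|\tau\varphi}\,|S^{(m)}|\,|S^{(m')}|+2p^2t\tau e^{\tau\varphi}
\leq\frac2{\tau\varphi}\sum_m|S^{(m)}|^2+3p^2t\tau e^{\tau\varphi}.
\]
The last term contributes at most $Ct\tau g_{a/2}(0)\leq C_{b,T}\,t/\kappa^2$ to \eqref{eq:Qlong}. Applying the Cauchy--Schwarz inequality to the sum over the $p$ walks in $S^{(m)}$, we get
\begin{equation}\label{eq:blocks}
Q''_t\leq p\sum_{j=1}^p\sum_{m=0}^{n-1}Z_{j,m}+\frac{C_{b,T}\,t}{\kappa^2},\qquad
Z_{j,m}=\frac1\tau\int\frac{e^{-a\varphi}}{\varphi^2}\,\Big|\int_{\mathcal I_m}e^{ik\cdot X_j(s)}\dd s\Big|^2\dd k .
\end{equation}

The variable $Z_{j,m}$ depends only on the increments of $X_j$ in $\mathcal I_m$, so these variables are independent and identically distributed. Put $B^\kappa_s=X_1(\kappa s)/\kappa$. The substitution $k=v/\kappa$ gives
\[
Z_{1,0}=\frac1{(2\pi)^5\,T}\int_{[-\pi\kappa,\pi\kappa]^5}\frac{e^{-b\kappa^2\varphi(v/\kappa)}}{(\kappa^2\varphi(v/\kappa))^2}\,\Big|\int_0^Te^{iv\cdot B^\kappa_s}\dd s\Big|^2\dd v .
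\]
The fraction in the integrand is at most $Ce^{-cb|v|^2}|v|^{-4}$. Extended by zero outside the cube, it converges in $L^1(\R^5)$ to $D^{-2}e^{-bD|v|^2}|v|^{-4}$. By Donsker's theorem, $B^\kappa$ converges in law to the Brownian motion $B$ of Lemma \ref{lem:BM}. Hence $Z_{1,0}$ is bounded uniformly in $\kappa$ and converges in law to $TD^{-2}\|L_T\|_b^2$. It follows from \eqref{eq:blocks} that
\[
\overline\Gamma(\beta Q'')\leq\lim_{\kappa\to\infty}\frac\kappa\tau\log\mathbf E\big[e^{p\beta Z_{1,0}}\big]
=\frac1T\log\E\exp\Big\{\frac{p\beta}{D^2}\,T\|L_T\|_b^2\Big\}.
\]
Now let $T\to\infty$ and apply Lemma \ref{lem:BM}.
\end{proof}

This establishes \eqref{eq:goal}, and with it Theorem \ref{thm:main}.

\end{document}
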